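# Upper large deviations of the maximal flow for arbitrary unbounded capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\phi_n$ be the maximal flow through a domain of $\mathbb R^d$ in first passage percolation. Cerf and Théret proved that its upper large deviations are of volume order if the capacities have an exponential moment. Dembin and Théret proved a large deviation principle for bounded capacities. We determine the speed of the upper deviations for every unbounded law. We prove the large deviation principle under one exponential moment, with a variational formula for the rate. For heavy tails in dimension $d\ge3$ we compute the rate explicitly.

## 1. Setting and results

Let $d\ge2$. The edges of $\mathbb Z^d$ carry i.i.d. capacities $t(e)\in[0,\infty)$ with law $\Lambda$. Throughout we use the geometric hypothesis of [2, 3].

**(H)** $\Omega$ is a bounded connected Lipschitz domain. Its boundary $\Gamma$ lies in finitely many oriented, mutually transverse $C^1$ hypersurfaces. The sets $\Gamma^1,\Gamma^2\subset\Gamma$ are nonempty, relatively open and at positive distance. Their relative boundaries are $\mathcal H^{d-1}$-null.

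We dilate the domain instead of shrinking the lattice. For large $n$ put
$$\Omega_n=\{x\in\mathbb Z^d:d_\infty(x,n\Omega)<1\},\qquad Z^i_n=\{x\in\mathbb Z^d:d_\infty(x,n\Gamma^i)<1\}.$$
Let $\Gamma_n^i$ be the set of points of $Z_n^i$ with a neighbour outside $\Omega_n$. Let $\phi_n=\phi_n(t)$ be the maximal flow from $\Gamma_n^1$ to $\Gamma^2_n$ in the graph induced on $\Omega_n$.

Let $\nu_K$ be the flow constant of the truncated capacities $t\wedge K$, and let $\nu=\lim_{K\to\infty}\nu_K$. Their homogeneous extensions to $\mathbb R^d$ are convex. As in [1], define
$$\phi_\Omega=\inf_P\int_{\partial P\cap\Omega}\nu(v_P)\,d\mathcal H^{d-1}.$$
Here $v_P$ is the exterior normal. The infimum is over polyhedral sets $P$ with $\partial P$ transverse to $\Gamma$, $\overline{\Gamma^1}\subset\operatorname{int}P$ and $\overline{\Gamma^2}\subset\operatorname{int}(P^c)$.

### Previous results

* Suppose $\Lambda$ has an exponential moment. Cerf and Théret [1] proved that $\mathbb P(\phi_n\ge\lambda n^{d-1})\le e^{-cn^d}$ for $\lambda>\phi_\Omega$ and large $n$. In [2] they proved that $\phi_n/n^{d-1}\to\phi_\Omega$ a.s., and that $\phi_\Omega>0$ if and only if $\Lambda(\{0\})<1-p_c(d)$.
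* Théret [5] proved a large deviation principle under an exponential moment for axis-parallel cylinders.
* The strongest result I know for general domains is due to Dembin and Théret [3]. For **bounded** capacities, $\phi_n/n^{d-1}$ satisfies a large deviation principle at speed $n^d$. Verges [8] proved an analogue for the random metric, also for bounded weights.
* Rossignol and Théret [4] proved the following for every $\Lambda$. The function $\nu$ is finite, and is either zero or everywhere positive on the sphere. If $A$ is a unit hypersquare with unit normal $\xi$, then the bottom-to-top maximal flow $\phi(C_L)$ in $C_L=LA+[-\sqrt L,\sqrt L]\,\xi$ satisfies
$$\phi(C_L)/L^{d-1}\to\nu(\xi)\quad\text{a.s.}\tag{1}$$

Of these results, our proofs use [4], and [2] for bounded laws.

### New results

From now on $\Lambda$ has **unbounded support**. Define
$$h(x)=-\log\mathbb P(t\ge x),\qquad \theta_*=\liminf_{x\to\infty}\frac{h(x)}x=\sup\{\theta:\mathbb Ee^{\theta t}<\infty\},$$
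$$a(N)=\inf_{0<x\le N}\frac{1+h(x)}{x},\qquad s_n=n^d\,a(n^{d-1}).$$

**Theorem 1 (the speed, for every law).** *Without any moment assumption, $\phi_n/n^{d-1}\to\phi_\Omega$ a.s. For each $\lambda>\phi_\Omega$ there are $0<c<C<\infty$ such that, for large $n$,*
$$e^{-Cs_n}\le\mathbb P(\phi_n\ge\lambda n^{d-1})\le e^{-cs_n}.$$

We have $s_n\asymp n^d$ if and only if $\theta_*>0$, so the moment hypothesis of [1] is necessary as well as sufficient. For tails $e^{-x^\alpha}$ with $0<\alpha<1$, the speed is $n^{1+\alpha(d-1)}$. For polynomial tails it is $n\log n$.

To state the second theorem, write a function on edges as $f(x)=(f_i(x))_{i\le d}$, where $f_i(x)$ is its value on the edge from $x$ to $x+e_i$. Put $\operatorname{div}f(x)=\sum_i(f_i(x)-f_i(x-e_i))$. A pair $(t,f)$ is *admissible* if $|f(e)|\le t(e)$ for every edge $e$.

Let $\mathcal M$ be the set of translation invariant laws $\mu$ of admissible pairs with $\operatorname{div}f=0$ and $E_\mu|f(0)|<\infty$. Let $\sigma(\mu)=E_\mu f(0)$. Let $\operatorname{ent}(\mu)$ be the relative entropy per site of the $t$-marginal of $\mu$ with respect to $\mathbb P$. Set
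$$I(\sigma)=\inf\{\operatorname{ent}(\mu):\mu\in\mathcal M,\ \sigma(\mu)=\sigma\}.$$
Let $\mathcal W_\theta$ be the set of $u\in W^{1,1}(\Omega)$ with trace $0$ on $\Gamma^1$ and $\theta$ on $\Gamma^2$. The bounded streams of flux $\lambda$ form the set
$$\Sigma_\lambda=\Big\{\sigma\in L^\infty(\Omega;\mathbb R^d):\int_\Omega\sigma\cdot\nabla u=\lambda\theta\ \text{ for all }\theta\in\mathbb R,\ u\in\mathcal W_\theta\Big\}.$$
Put
$$J(\lambda)=\inf_{\sigma\in\Sigma_\lambda}\int_\Omega I(\sigma(y))\,dy .$$

Only when $\theta_*=\infty$, we need one more geometric condition. It holds, for example, if the $\Gamma^i$ have Lipschitz relative boundaries.

**(R)** There is $c>0$ with $\mathcal H^{d-1}(\Gamma^i\cap B(y,r))\ge cr^{d-1}$ for $i=1,2$, $y\in\Gamma^i$ and $r\le1$.

**Theorem 2 (large deviation principle).** *If $\theta_*=\infty$, assume (R). For every $\lambda\ge0$,*
$$\lim_{n\to\infty}n^{-d}\log\mathbb P(\phi_n\ge\lambda n^{d-1})=-J(\lambda).$$
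*The function $J$ is finite and convex, and vanishes on $[0,\phi_\Omega]$. If $\theta_*=0$, then $J\equiv0$.*

*If $\theta_*>0$, then $J>0$ on $(\phi_\Omega,\infty)$, and $\phi_n/n^{d-1}$ satisfies a large deviation principle at speed $n^d$. The good rate function equals $J$ on $[\lambda_{\min},\infty)$ and $+\infty$ elsewhere, where $\lambda_{\min}=\min(\operatorname{supp}\Lambda)\cdot\lim_n\phi_n(1)/n^{d-1}$.*

No regularity of the tail is assumed in Theorems 1 and 2.

**Theorem 3 (explicit rate for heavy tails).** *Let $d\ge3$. Suppose that $h$ is regularly varying with index $\alpha\ge0$ and that $h(x)=o(x^{(d-2)/(d-1)})$. Let $D_n$ be the graph distance from $\Gamma_n^1$ to $\Gamma_n^2$ in $\Omega_n$. For every $\lambda>\phi_\Omega$,*
$$-\log\mathbb P(\phi_n\ge\lambda n^{d-1})\sim(\lambda-\phi_\Omega)^\alpha\,D_n\,h(n^{d-1}).$$

For tails $x^{-\beta}$ the right side is $\beta(d-1)D_n\log n$, whatever the value of $\lambda$.

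**Methods and credit.** The integral form of $J$ follows [3], but the proof is different. Tail-dependent speeds appear in [6] for touching sources and sinks, and in [7] for passage times. We borrow several classical devices: the Donsker–Varadhan entropy method, De Giorgi's cut-off argument from homogenization, laminates, and Raviart–Thomas interpolation.

## 2. Preliminaries

Write $\nabla_iv(x)=v(x+e_i)-v(x)$ and $B_m=\{0,\dots,m-1\}^d$. The edge from $x$ to $x+e_i$ is *based* at $x$. All cubes are axis-parallel.

### Entropy

For a law $Q$, let $H_B$ be the relative entropy, with respect to $\mathbb P$, of the capacities based in $B$. It is superadditive over disjoint sets. For any function $F$ of these capacities that is bounded below,
$$E_QF\le H_B+\log\mathbb Ee^F.\tag{2}$$
Moreover, $H_B$ is the supremum of $E_QF-\log\mathbb Ee^F$ over bounded continuous $F$.

For stationary laws, $\operatorname{ent}=\lim_m m^{-d}H_{B_m}=\sup_m m^{-d}H_{B_m}$. This functional is affine, and equals its average over the ergodic components [9, Chapter 15].

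It follows that $I$ is convex, nonnegative and invariant under signed permutations of the coordinates, with $I(0)=0$. Taking $f$ constant and conditioning each capacity to be at least $|f(e)|$ gives
$$I(\sigma)\le\sum_ih(|\sigma_i|)<\infty.\tag{3}$$

Let $\Psi(p)=\sup_\sigma(p\cdot\sigma-I(\sigma))$. Then $\Psi\ge0=\Psi(0)$. By (2) at one site, $\Psi(p)\le d\log\mathbb Ee^{|p|_\infty t}$, so $\Psi$ is finite and continuous on $\{|p|_\infty<\theta_*\}$. By (3), $\Psi=\infty$ on $\{|p|_\infty>\theta_*\}$. Convexity and symmetry give
$$|q|_1\le|p|_\infty\ \Longrightarrow\ \Psi(q)\le\Psi(p).\tag{4}$$

**Lemma 4.** *Consider a sequence of lattice cubes $B$ of side $m\to\infty$. For each, let $(t,f)$ be a random admissible pair with $\operatorname{div}f=0$ on $B$, and suppose $m^{-d}H_B\to H<\infty$. Let $\mu_m$ be the law of $(t,f)$ seen from a uniform point of $B$.*

*Along a subsequence, $\mu_m$ converges weakly to a stationary law $\mu$ of admissible divergence-free pairs, with $\operatorname{ent}(\mu)\le H$. Along this subsequence, if $|p|_\infty<\theta_*$,*
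$$\limsup E_{\mu_m}[p\cdot f(0)]\le\Psi(p)+H.$$

*Proof.* We may resample $t$ outside $B$ independently from $\mathbb P$ and set $f=0$ there. Apply (2) to $L\cdot\#\{e\text{ based in }B:t(e)>K\}$, and let $K\to\infty$ and then $L\to\infty$. This shows that $t(0)$, and hence $f(0)$, is tight under $\mu_m$. The law $\mu_m$ is invariant under each fixed shift up to $o(1)$ in total variation. So subsequential limits exist, and they are stationary, admissible and divergence-free.

Let $p=0$ or $|p|_\infty<\theta_*$, and put $\theta=|p|_\infty$. Let $F$ be a bounded continuous function of the capacities based in $B_\ell$, and set
$$F_K=F+\theta\sum_{e\text{ based in }B_\ell}(t(e)-K)_+.$$
For each of the $\ell^d$ grid tilings by translates of $B_\ell$, apply (2) to the sum of $F_K$ over the tiles meeting $B$. Averaging over the tilings gives
$$H\ge\ell^{-d}\big(E_{\mu_m}F-\log\mathbb Ee^{F_K}\big)+\theta E_{\mu_m}\sum_i(t_i(0)-K)_+-o(1).$$
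Let $f^K$ be $f$ with each coordinate truncated to $[-K,K]$. Then $p\cdot(f-f^K)\le\theta\sum_i(t_i-K)_+$, so
$$H\ge\ell^{-d}\big(E_\mu F-\log\mathbb Ee^{F_K}\big)+\limsup E_{\mu_m}[p\cdot f(0)]-E_\mu[p\cdot f^K(0)].$$

If $\theta_*>0$, then (2) bounds $E_{\mu_m}|t(0)|$, so $\mu\in\mathcal M$. Let $K\to\infty$ by dominated convergence, and then take the supremum over $F$ and $\ell$. For $p=0$ this gives $\operatorname{ent}(\mu)\le H$. For $|p|_\infty<\theta_*$ it bounds the limsup by $H+p\cdot\sigma(\mu)-\operatorname{ent}(\mu)\le H+\Psi(p)$. ∎

**Lemma 5.** *If $\mu\in\mathcal M$ and $\operatorname{ent}(\mu)=0$, then $p\cdot\sigma(\mu)\le\nu(p)$ for all $p$.*

*Proof.* The capacities have law $\mathbb P$ under $\mu$. Let $\xi$ be a unit vector and let $C_L$ be as in (1). Let $Y_L$ be the sum of $\xi_if_i(x)$ over the edges contained in $C_L$, divided by $|C_L|=2L^{d-1/2}$. By stationarity, $(Y_L)$ is uniformly integrable and $E_\mu Y_L\to\xi\cdot\sigma(\mu)$.

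Decompose $f$ on these edges, without cancellation, into weighted cycles and paths. A cycle contributes zero to the sum. A path contributes its weight times its displacement in direction $\xi$. The total weight of paths with endpoint $x$ is at most the sum of $|f|$ over the edges leaving $C_L$ from $x$. There are three kinds of paths.

* Paths from the bottom to the top contribute at most $2\sqrt L\,\phi(C_L)$.
* Other paths with both endpoints in the top or bottom have displacement at most $1$. Their expected total weight is $O(L^{d-1})$.
* The remaining paths have an endpoint on the lateral boundary. Their displacement is at most $2\sqrt L$, and their expected total weight is $O(L^{d-3/2})$.

Thus $Y_L\le\phi(C_L)/L^{d-1}$ plus an error tending to $0$ in $L^1$. Now use (1) and uniform integrability. ∎

### Path flows and test functions

A *crossing* is a self-avoiding path from $\Gamma^1_n$ to $\Gamma_n^2$ in $\Omega_n$. Every crossing has length at least $cn$. By [2] for $t\equiv1$ and Menger's theorem, there are at least $cn^{d-1}$ edge-disjoint crossings. Since $|\Omega_n|=O(n^d)$, at least half of them have length at most $Cn$. In particular $D_n\asymp n$.

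If $\phi_n\ge\lambda n^{d-1}$, we can measurably choose an admissible $f$ that is a sum, without cancellation, of weighted crossings of total weight $\lambda n^{d-1}$. We call it a *path flow* of value $\lambda n^{d-1}$.

For $u\in C^\infty(\mathbb R^d)$ put $\Delta(u)=\inf_{\Gamma^2}u-\sup_{\Gamma^1}u$ and $u_n(x)=nu(x/n)$. Summing along the crossings gives
$$\lambda\Delta(u)\le n^{-d}\sum_{x\in\Omega_n}f(x)\cdot\nabla u_n(x)+O(1/n).\tag{5}$$

An *$\varepsilon$-partition* for $u$ is a finite family of disjoint closed cubes $Q_j\subset\Omega$ of diameter less than $\varepsilon$, such that $|\Omega\setminus\bigcup Q_j|<\varepsilon$ and $|\nabla u-p_j|_\infty<\varepsilon$ on $Q_j$. Here $p_j$ is the value of $\nabla u$ at the centre of $Q_j$. We write $B^j$ for a largest lattice cube in $nQ_j$. For large $n$, the remainder $R_n=\Omega_n\setminus\bigcup B^j$ has at most $\varepsilon n^d$ points.

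## 3. Proof of Theorem 1

The following lemma replaces the moment assumption.

**Lemma 6.** *For each $\varepsilon\in(0,1)$ there are $K$ and $n_0$ with the following property. For $n\ge n_0$ there is a random edge set $S$ such that:*

1. *every crossing $\gamma$ has at most $\varepsilon|\gamma|$ edges $e\notin S$ with $t(e)>K$;*
2. *for every $N\ge1$, $\ \mathbb E\exp\big(\tfrac12a(N)\sum_{e\in S}t(e)\wedge N\big)\le2$.*

*Proof.* Since $\mathbb P(h(t)\ge s)\le e^{-s}$, for every $\beta<1$ we have
$$b_K(\beta):=\mathbb E[e^{\beta h(t)};\,t>K]\to0\qquad(K\to\infty).\tag{6}$$
Also $a(N)(t\wedge N)\le1+h(t)$. Hence $\mathbb E[e^{a(N)(t\wedge N)/2};t>K]\le b:=e^{1/2}b_K(1/2)$. Choose $K$ so that $4d\,b^\varepsilon\le1/2$.

Start from $S=\emptyset$. While some crossing violates property 1, take the first one in a fixed order, and add to $S$ all its edges with $t>K$ that are not yet in $S$.

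Call an edge set $W$ a *batch* if it lies in some crossing $\gamma$ with $|W|>\varepsilon|\gamma|$. The final set $S$ is a disjoint union of batches on which $t>K$. For large $n$,
$$\sum_{W\text{ batch}}b^{|W|}\le|\Omega_n|\sum_{l\ge cn}(2d)^l2^lb^{\varepsilon l}\le\tfrac12.$$
Sum over all sequences of $k$ disjoint batches and use independence. The expectation in property 2 is at most $\sum_{k\ge0}2^{-k}=2$. ∎

**Proposition 7.** *Let $\lambda>\phi_\Omega$. Let $N_n\ge1$ satisfy $w_n:=n^da(N_n)\to\infty$. Then for some $c>0$ and all large $n$,*
$$\mathbb P\big(\phi_n(t\wedge N_n)\ge\lambda n^{d-1}\big)\le e^{-cw_n}.$$

*Proof.* Call this event $A_n$. If the claim fails, then $-\log\mathbb P(A_n)=o(w_n)$ along a subsequence. Work under $Q=\mathbb P(\cdot\mid A_n)$, whose relative entropy is $o(w_n)$ and hence $o(n^d)$. Let $f$ be a path flow of value $\lambda n^{d-1}$ for the capacities $t\wedge N_n$.

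Fix $\varepsilon$, and take $K$ and $S$ from Lemma 6. By (2) and property 2, $E_Q\sum_St\wedge N_n=o(n^d)$. Summing property 1 over the weighted crossings gives
$$\sum_e|f(e)|\mathbf 1_{t(e)>K}\le\sum_{e\in S}t(e)\wedge N_n+\varepsilon\sum_e|f(e)|.$$
The case $\varepsilon=1/2$ shows that $E_Q\sum|f|=O(n^d)$. The general case then gives
$$\lim_{K\to\infty}\limsup_n\,n^{-d}E_Q\sum_e|f(e)|\mathbf 1_{|f(e)|>K}=0.\tag{7}$$

Take a smooth $u$ and an $\varepsilon$-partition, and apply Lemma 4 in each $B^j$ with $H=0$. By (7), each limit $\mu$ lies in $\mathcal M$ and $E_{\mu_m}f(0)\to\sigma(\mu)$. Lemma 5 gives, along a further subsequence,
$$\limsup n^{-d}E_Q\sum_{x\in B^j}p_j\cdot f(x)\le|Q_j|\,\nu(p_j).$$
Take expectations in (5). Replacing $\nabla u_n$ by $p_j$ on $B^j$ costs $O(\varepsilon)$. By (7), the contribution of $R_n$ tends to $0$ with $\varepsilon$. Therefore
$$\lambda\Delta(u)\le\int_\Omega\nu(\nabla u).$$

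Let $P$ be as in the definition of $\phi_\Omega$, and let $u$ be the mollification of $\mathbf 1_{P^c}$ at a small scale $\delta$. Then $\Delta(u)=1$. By Jensen's inequality, $\int_\Omega\nu(\nabla u)$ is at most the integral of $\nu(v_P)$ over the part of $\partial P$ within distance $\delta$ of $\Omega$. Transversality gives $\mathcal H^{d-1}(\partial P\cap\Gamma)=0$. Letting $\delta\to0$ and minimizing over $P$ yields $\lambda\le\phi_\Omega$, a contradiction. ∎

**Upper bound.** Put $N_n=\max(1,\lambda)n^{d-1}$. A path flow of value $\lambda n^{d-1}$ has $|f|\le N_n$, so truncation at $N_n$ does not change the event $\{\phi_n\ge\lambda n^{d-1}\}$. Since $h$ is nondecreasing, $a(rN)\ge a(N)/r$ for $r\ge1$. Also $a(N)\ge1/N$, so $s_n\ge n$. Proposition 7 gives the upper bound.

**Law of large numbers.** The Borel–Cantelli lemma gives $\limsup\phi_n/n^{d-1}\le\phi_\Omega$ a.s. If $\nu\equiv0$, this suffices. Otherwise Dini's theorem gives $\nu_K\ge(1-\varepsilon)\nu$ for large $K$. By [2], in either case,
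$$\lim_{K\to\infty}\lim_{n\to\infty}\phi_n(t\wedge K)/n^{d-1}=\phi_\Omega\quad\text{a.s.}\tag{8}$$
Since $\phi_n\ge\phi_n(t\wedge K)$, the law of large numbers follows.

**Lower bound.** Let $x_0\le x\le n^{d-1}$, with $x_0$ a large constant. There are $\lceil\lambda n^{d-1}/x\rceil$ edge-disjoint crossings of length at most $Cn$. Requiring $t\ge x$ on them gives
$$\mathbb P(\phi_n\ge\lambda n^{d-1})\ge\exp\big(-C'n^dh(x)/x\big).$$
If $\theta_*>0$, take $x=x_0$. If $\theta_*=0$, choose $x\le n^{d-1}$ with $(1+h(x))/x\le2a(n^{d-1})$. Then $x\to\infty$, because $a(n^{d-1})\to0$. ∎

## 4. The lower bound in Theorem 2

For $u\in\mathcal W_\theta$, the Poincaré and trace inequalities give
$$|\theta|+\|u\|_{W^{1,1}}\le C\|\nabla u\|_{L^1}.\tag{9}$$
By Hahn–Banach, $\Sigma_\lambda$ is nonempty. Thus $J$ is finite and convex on $\mathbb R$, hence continuous.

Write
$$\langle g,\nabla v\rangle_B=\sum_{x\in B}g(x)\cdot\nabla v(x),\qquad T_B(v)=\sum_{x\in B}\sum_it_i(x)|\nabla_iv(x)|.$$
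For a lattice cube $B$ of side $m$ and a vector $\sigma$, define the increasing event
$$G(B,\sigma,\varepsilon)=\big\{\langle\sigma,\nabla v\rangle_B\le T_B(v)+\varepsilon m^{d-1}\ \text{ for all }v:\mathbb Z^d\to[0,1]\big\}.$$
Put
$$\hat I(\sigma)=\sup_{\varepsilon>0}\limsup_{m\to\infty}\,-m^{-d}\log\mathbb P(G(B_m,\sigma,\varepsilon)).$$
Clearly $0\le\hat I(\sigma)\le d\,h(|\sigma|_\infty)$. We first prove that $\hat I\le I$.

**Lemma 8.** *If $\mu\in\mathcal M$ is ergodic, then $\hat I(\sigma(\mu))\le\operatorname{ent}(\mu)$.*

*Proof.* Put $\sigma=\sigma(\mu)$, $w=f-\sigma$ and $B=B_m$. Fix a small $\eta>0$. Take a smooth $[0,1]$-valued function, compactly supported in $(0,1)^d$ and equal to $1$ on $[\eta,1-\eta]^d$. Let $\chi(x)$ be its value at $x/m$. Let $W$ be the set of points of $B$ within $2\eta m$ of its boundary. Define
$$g_i(x)=\sigma_i+\chi(x+e_i)w_i(x),\qquad q=w\cdot\nabla\chi.$$
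Since $\sum_xw\cdot\nabla(\chi v)=0$, every $v:\mathbb Z^d\to[0,1]$ satisfies
$$\langle\sigma,\nabla v\rangle_B=\langle g,\nabla v\rangle_B+\sum_xv(x)q(x).\tag{10}$$

Tile $\mathbb Z^d$ by cubes $D$ of fixed side $r$. For large $m$, the tiles meeting the support of $q$ lie in $W$. The oscillation of $v$ on $D$ is at most $\min(1,\sum_D|\nabla v|_1)$. Also $|\nabla\chi|\le C/m$, and $\nabla\chi$ varies by at most $Cr/m^2$ on $D$, where $C=C(\eta)$. Hence, for any $K$,
$$\sum_Dvq\le\frac Cm\Big(\Big|\sum_Dw\Big|+\frac rm\sum_D|w|+\sum_D|w|\mathbf 1_{|w|>K}\Big)+\frac{CKr^d}m\sum_D|\nabla v|_1.$$
Let $Y$ be the sum of the first term on the right over these tiles. It does not depend on $v$, and
$$E_\mu Y\le Cm^{d-1}\Big(E_\mu\Big|r^{-d}\sum_{B_r}w\Big|+E_\mu\big[|w(0)|\mathbf 1_{|w(0)|>K}\big]+o(1)\Big).$$
By the $L^1$ ergodic theorem, we can fix $r$ and $K$ so that $E_\mu Y\le\eta^2m^{d-1}$ for large $m$. Then $Y\le\eta m^{d-1}$ with probability at least $1-\eta$.

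Let $M=\max(1,|\sigma|_\infty)$. Let $t'=t\vee M$ on the edges based in $W$, and $t'=t$ elsewhere. Then $|g|\le t'$ on $B$, and $t'\ge1$ on $W$. Write $T'_B$ for $T_B$ computed with $t'$. On $\{Y\le\eta m^{d-1}\}$, for large $m$, (10) gives
$$\langle\sigma,\nabla v\rangle_B\le(1+\eta)T'_B(v)+\eta m^{d-1}\quad\text{for all }v.$$
Telescoping along lines shows that $|\langle\sigma,\nabla v\rangle_B|\le|\sigma|_1m^{d-1}$. Dividing by $1+\eta$, we find that $t'\in G:=G(B,\sigma,\varepsilon)$ whenever $\eta(1+|\sigma|_1)\le\varepsilon$.

Thus the increasing event $A=\{t'\in G\}$ has $\mu(A)\ge1-\eta$. Applying (2) to $-\log\mathbb P(A)\,\mathbf 1_A$ gives
$$-\mu(A)\log\mathbb P(A)\le m^d\operatorname{ent}(\mu)+\log2.$$
The event $G$ contains $A\cap\{t\ge M\text{ on }W\}$. By the Harris inequality,
$$-\log\mathbb P(G)\le\frac{m^d\operatorname{ent}(\mu)+\log2}{1-\eta}+d|W|h(M).$$
Divide by $m^d$, and let $m\to\infty$ and then $\eta\to0$. ∎

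### Discretization and patching

For $v:\mathbb Z^d\to\mathbb R$, let $\tilde v(y)$ be its multilinear interpolation evaluated at $ny$. Then $\partial_i\tilde v(y)=n\sum_x\nabla_iv(x)k_i(ny-x)$. Here $k_i$ is a probability density vanishing outside $\{z:0<z_i<1,\ |z|_\infty<1\}$.

For a bounded compactly supported vector field $\tau$, set $\tau^n_i(x)=n^d\int\tau_i(y)k_i(ny-x)\,dy$. Then
$$\langle\tau^n,\nabla v\rangle_{\mathbb Z^d}=n^{d-1}\int\tau\cdot\nabla\tilde v.\tag{11}$$
This discretization preserves coordinatewise bounds. It also preserves the value of $\tau$ where $\tau$ is constant on a neighbourhood, for large $n$. If $\tau=0$ outside $\Omega$, then $\tau^n$ is supported on the edges of $\Omega_n$.

Next let $U$ be $\Omega$ or $(0,1)^d$, and consider respectively the edges of $\Omega_n$ or those based in $B_n$. Take finitely many disjoint closed cubes $Q_j\subset U$, vectors $\sigma_j$, and $M,\varepsilon>0$. The *patching event* requires $G(B^j,\sigma_j,\varepsilon')$ for every $j$, and $t\ge M$ on all the other edges considered. We choose $\varepsilon'$ so small that the error terms in these events sum to at most $\varepsilon n^{d-1}$. By independence, its probability is at least
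$$\exp\Big(-n^d\Big[\sum_j|Q_j|\hat I(\sigma_j)+d\,h(M)\,\big|U\setminus\textstyle\bigcup_jQ_j\big|+o(1)\Big]\Big).\tag{12}$$

**Lemma 9.** *The function $\hat I$ is convex, and $\hat I\le I$.*

*Proof.* Fix $\sigma,w\in\mathbb R^d$ and a unit vector $\xi\perp w$. The matrix $A=w\otimes\xi-\xi\otimes w$ is antisymmetric, and $A\xi=w$. Let $\zeta_k$ be the sawtooth function with slopes $\pm1$, period $1/k$ and $\zeta_k(0)=0$. Let $\chi\in C_c^\infty((0,1)^d;[0,1])$ equal $1$ on $[\eta,1-\eta]^d$.

The field $\tau=A\nabla(\chi(y)\zeta_k(y\cdot\xi))$ is divergence-free and compactly supported. For large $k$ we have $|\tau|\le|w|+1$. On $[\eta,1-\eta]^d$ it takes the values $\pm w$, each on asymptotically half of the volume. By (11), for large $n$,
$$\langle\sigma+\tau^n,\nabla v\rangle_{B_n}=\langle\sigma,\nabla v\rangle_{B_n}.$$

Fill all but $O(\eta)$ of the unit cube with cubes near which $\tau$ is constant and equal to $\pm w$. Patch with the vectors $\sigma\pm w$ and $M=|\sigma|+|w|+1$. The patching event implies $G(B_n,\sigma,\varepsilon)$. Using (12) and letting $\eta\to0$ gives
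$$\hat I(\sigma)\le\tfrac12\hat I(\sigma+w)+\tfrac12\hat I(\sigma-w).$$
Since $\hat I$ is locally bounded, it is convex. Ergodic decomposition, Jensen's inequality and Lemma 8 now give $\hat I(\sigma(\mu))\le\operatorname{ent}(\mu)$ for all $\mu\in\mathcal M$. ∎

**Lemma 10.** *All but $o(n^{d-1})$ points of $Z^i_n$ are joined to $\Gamma_n^i$ by a path in $\Omega_n$ of length at most a constant.*

*Proof.* Let $x\in Z^i_n$. By the exterior cone condition, a lattice path of bounded length leads from $x$ out of $\Omega_n$. Let $x'$ be its last vertex before the first exit. The cube $x'+(-1,1)^d$ meets both $n\Omega$ and its complement, so it meets $n\Gamma$.

If it meets $n\Gamma^i$, then $x'\in\Gamma^i_n$. Otherwise, a Lipschitz chart shows that $x$ is within bounded distance of $n\,\partial_\Gamma\Gamma^i$. The set $\partial_\Gamma\Gamma^i$ is a compact null subset of a Lipschitz hypersurface, so there are only $o(n^{d-1})$ such points $x$. ∎

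**Proposition 11.** *For $\lambda\ge0$, $\ \liminf_n n^{-d}\log\mathbb P(\phi_n\ge\lambda n^{d-1})\ge-J(\lambda)$.*

*Proof.* Fix $\lambda'>\lambda$, a field $\sigma\in\Sigma_{\lambda'}$ with $|\sigma|\le M_0$, and $0<\varepsilon<(\lambda'-\lambda)/3$. The field $\sigma$ is divergence-free in $\Omega$. Choose $\chi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ on an open set $\Omega'$ with $|\Omega\setminus\Omega'|<\varepsilon$.

Near $\operatorname{supp}\chi$, mollify $\sigma$ and take a fine periodic triangulation. On each simplex, the fluxes of the mollified field through the $d+1$ faces sum to zero. So a unique constant vector has the same fluxes. These vectors form a piecewise constant field $\sigma'$ whose normal components agree across faces. Thus $\sigma'$ is divergence-free near $\operatorname{supp}\chi$. It tends uniformly to the mollified field as the mesh tends to zero. We can therefore have $|\sigma'|\le M_0+1$, with $\sigma'$ arbitrarily close to $\sigma$ in $L^1(\operatorname{supp}\chi)$.

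Put $\tau=\sigma+\chi(\sigma'-\sigma)$ in $\Omega$, and $\tau=0$ outside. For a close enough approximation, $\int_\Omega I(\tau)\le\int_\Omega I(\sigma)+\varepsilon$. In addition, every Lipschitz $u\in\mathcal W_1$ with values in $[0,1]$ satisfies
$$\int\tau\cdot\nabla u=\lambda'-\int u\,(\sigma'-\sigma)\cdot\nabla\chi\ge\lambda'-\varepsilon.\tag{13}$$

Let $v:\Omega_n\to\{0,1\}$ equal $0$ on $\Gamma_n^1$ and $1$ on $\Gamma^2_n$, and extend it by $0$. Obtain $v'$ by setting the values to $0$ on $Z_n^1$ and to $1$ on $Z_n^2$. Then $\tilde v'\in\mathcal W_1$. By Lemma 10,
$$\#\{v\ne v'\}\le o(n^{d-1})+C\sum_{e\in\mathcal E_n}|\nabla v(e)|,$$
where $\mathcal E_n$ is the set of edges of $\Omega_n$ within a fixed distance of $n\Gamma$. Together with (11) and (13), this gives, uniformly in $v$ for large $n$,
$$(\lambda'-2\varepsilon)n^{d-1}\le\langle\tau^n,\nabla v\rangle_{\mathbb Z^d}+C_1\sum_{e\in\mathcal E_n}|\nabla v(e)|.\tag{14}$$
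The constant $C_1$ depends only on $M_0$ and the domain.

Choose disjoint closed cubes $Q_j\subset\Omega'$, near each of which $\tau$ equals a constant $\sigma_j$, with $|\Omega\setminus\bigcup Q_j|<2\varepsilon$. Patch with $M=M_0+1+C_1$. For large $n$, no edge of $\mathcal E_n$ is based in any $B^j$. On the patching event, the right side of (14) is therefore at most
$$\sum_{e\subset\Omega_n}t(e)|\nabla v(e)|+\varepsilon n^{d-1}.$$
The max-flow min-cut theorem gives $\phi_n\ge\lambda n^{d-1}$ on this event.

By (12) and Lemma 9, the liminf in the statement is at least $-\int_\Omega I(\sigma)-\varepsilon-2\varepsilon d\,h(M)$. Let $\varepsilon\to0$, optimize over $\sigma$, and let $\lambda'\downarrow\lambda$. ∎

## 5. The upper bound in Theorem 2

If $\theta_*=0$, convexity and (3) give $I(se_i)\le|s|h(x)/x$ for all $x\ge|s|$, $x>0$. Hence $I\equiv0$ and $J\equiv0$, and Proposition 11 proves the theorem.

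Assume now that $\theta_*>0$. Let $\mathcal U$ be the set of $u\in C^\infty(\mathbb R^d)$ with $\max_{\overline\Omega}|\nabla u|_\infty<\theta_*$. For $\lambda>0$ put
$$J^*(\lambda)=\sup_{u\in\mathcal U}\Big(\lambda\Delta(u)-\int_\Omega\Psi(\nabla u)\Big).$$

**Proposition 12.** $\limsup_n n^{-d}\log\mathbb P(\phi_n\ge\lambda n^{d-1})\le-J^*(\lambda)$.

*Proof.* Let $Q=\mathbb P(\cdot\mid\phi_n\ge\lambda n^{d-1})$. Its relative entropy is $H_n=-\log\mathbb P(\phi_n\ge\lambda n^{d-1})$, which is $O(n^d)$ by Proposition 11. Let $f$ be a path flow of value $\lambda n^{d-1}$. By (2), $E_Q\sum|f|=O(n^d)$.

Fix $u\in\mathcal U$, a number $\theta$ with $\max_{\overline\Omega}|\nabla u|_\infty<\theta<\theta_*$, and an $\varepsilon$-partition. Pass to a subsequence realizing $\liminf n^{-d}H_n$ along which Lemma 4 applies in every $B^j$. Then
$$E_Q\sum_{B^j}p_j\cdot f\le n^d|Q_j|\Psi(p_j)+H_{B^j}+o(n^d).$$
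On the remainder, (2) gives, for large $n$,
$$E_Q\sum_{R_n}f\cdot\nabla u_n\le\theta E_Q\sum_{R_n}|t|_1\le H_{R_n}+d\varepsilon n^d\log\mathbb Ee^{\theta t}.$$
Insert these bounds in (5), and use $H_{R_n}+\sum_jH_{B^j}\le H_n$. We get
$$\lambda\Delta(u)\le\liminf n^{-d}H_n+\sum_j|Q_j|\Psi(p_j)+O(\varepsilon).$$
Let $\varepsilon\to0$. ∎

**Proposition 13.** *Assume (R) if $\theta_*=\infty$. Then $J(\lambda)\le J^*(\lambda)$.*

*Proof.* **Step 1: duality.** The functional $\Phi(\sigma)=\int_\Omega I(\sigma)$ is finite, convex and continuous on $L^\infty$. Separate its open strict epigraph from the affine set $\Sigma_\lambda\times\{J(\lambda)\}$. This gives $\ell\in(L^\infty)^*$ and $b\in\mathbb R$ with
$$\ell-b\le\Phi\ \text{ everywhere},\qquad\ell-b=J(\lambda)\ \text{ on }\Sigma_\lambda.$$

If $|w|\le\mathbf 1_E$, then $r\,\ell(w)\le b+|E|\max_{|s|\le r}I(s)$ for every $r>0$. Thus $\ell(w)\to0$ uniformly as $|E|\to0$. By the Radon–Nikodym theorem, $\ell$ is integration against some $g\in L^1$.

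The field $g$ annihilates $\Sigma_0$, which is the annihilator of $\{\nabla u:u\in\bigcup_\theta\mathcal W_\theta\}$. This space of gradients is closed in $L^1$ by (9). Hence $g=\nabla u$ for some $\theta$ and $u\in\mathcal W_\theta$, and $\ell=\lambda\theta$ on $\Sigma_\lambda$. Taking the supremum of $\ell-\Phi$ over simple functions gives
$$\int_\Omega\Psi(\nabla u)\le b=\lambda\theta-J(\lambda).\tag{15}$$
It remains to replace $u$ by an element of $\mathcal U$, with an arbitrarily small loss in (15). Fix $\kappa<1$ close to $1$.

**Step 2: if $\theta_*=\infty$, make $u$ constant near each $\Gamma^i$.** Put $\psi(r)=\Psi(re_1)$. By (4), $\psi(|p|_\infty)\le\Psi(p)\le\psi(|p|_1)$. Let $N_\delta=\{y\in\Omega:d(y,\Gamma^1)<\delta\}$. We claim that, for small $\delta$,
$$\int_{N_\delta}\psi(c|u|/\delta)\le C\int_{N_{C\delta}}\Psi(\nabla u).\tag{16}$$

First consider $w\in W^{1,1}(Q)$, where $Q$ is a cube of side $r$. Let $\bar w$ be its mean. Joining pairs of points by coordinate segments and applying Jensen's inequality gives
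$$\int_Q\psi\Big(\frac{|w-\bar w|}{dr}\Big)\le\int_Q\psi(|\nabla w|_\infty).$$
Suppose the trace of $w$ vanishes on a fixed positive fraction of one face. The $L^1$ trace and Poincaré inequalities give $|\bar w|\le Cr|Q|^{-1}\int_Q|\nabla w|_\infty$. By Jensen's inequality and convexity,
$$\int_Q\psi(c|w|/r)\le\int_Q\psi(|\nabla w|_\infty).$$

Now cover $N_\delta$ by balls $B(y,2\delta)$ centred on a maximal $\delta$-separated subset of $\Gamma^1$. Near each centre, flatten $\Gamma$ by the volume-preserving bi-Lipschitz map of a chart. The image of $\Omega\cap B(y,2\delta)$ lies in a cube of side comparable to $\delta$ with one face on the boundary. By (R), the last inequality applies on this cube to a small constant multiple of $u$. The preimages of the cubes have bounded overlap, so summing proves (16).

Fix an integer $k\ge2d/(c(1-\kappa))$, with $c$ from (16). Put $\delta_j=2^{-j}\delta$ and
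$$\chi=\frac1k\sum_{j=1}^k\min\Big(1,\Big(\frac{d(\cdot,\Gamma^1)}{\delta_j}-1\Big)_+\Big).$$
The gradients of the summands are nonzero on essentially disjoint sets. By convexity,
$$\Psi(\kappa\nabla(\chi u))\le\Psi(\nabla u)+\Psi\Big(\frac{u\nabla\chi}{1-\kappa}\Big)\le\Psi(\nabla u)+\sum_{j=1}^k\mathbf 1_{N_{2\delta_j}}\,\psi\Big(\frac{c|u|}{2\delta_j}\Big).$$
By (16), the integral of the last sum tends to $0$ as $\delta\to0$.

The function $\kappa\chi u$ vanishes near $\overline{\Gamma^1}$. Apply the same construction at $\Gamma^2$ to $\kappa\theta-\kappa\chi u$, and subtract the result from $\kappa^2\theta$. We obtain a function equal to $0$ near $\overline{\Gamma^1}$ and to $\kappa^2\theta$ near $\overline{\Gamma^2}$. So, with an arbitrarily small loss in (15), we may assume that $u$ is constant near each $\overline{\Gamma^i}$.

**Step 3: smoothing.** Since $\Omega$ is Lipschitz, there is $X\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ such that $B(y+\delta X(y),2\delta)\subset\Omega$ for all $y\in\overline\Omega$ and small $\delta$. To get it, glue the inward directions of the charts by a partition of unity and multiply by a large constant.

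Let $\rho_\delta$ be a mollifier supported in $B(0,\delta)$. Extend $u$ and $\nabla u$ by zero, and set
$$u^\delta(y)=\kappa\,(u*\rho_\delta)(y+\delta X(y)),\qquad q(y)=(\nabla u*\rho_\delta)(y+\delta X(y)).$$
On $\overline\Omega$ we have $\nabla u^\delta=\kappa q+(1-\kappa)q'$, where $q'=\kappa\delta(DX)^{\mathsf T}q/(1-\kappa)$. For small $\delta$, $|q'|_1\le|q|_\infty$, so (4) gives $\Psi(\nabla u^\delta)\le\Psi(q)$. Jensen's inequality and a change of variables yield
$$\int_\Omega\Psi(\nabla u^\delta)\le(1+C\delta)\int_\Omega\Psi(\nabla u).$$

If $\theta_*=\infty$, then $u^\delta\in\mathcal U$, and Step 2 gives $\Delta(u^\delta)=\kappa\theta$ for small $\delta$.

If $\theta_*<\infty$, then (15) forces $|\nabla u|_\infty\le\theta_*$ a.e. Hence $u^\delta\in\mathcal U$ for small $\delta$. Also $u$ is Lipschitz on $\overline\Omega$, so $u^\delta\to\kappa u$ uniformly and $\Delta(u^\delta)\to\kappa\theta$.

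In both cases, let $\delta\to0$ and then $\kappa\to1$. ∎

**End of the proof of Theorem 2.** Propositions 11–13 give the limit for $\lambda>0$, and the case $\lambda=0$ is trivial. By Theorem 1, $J=0$ on $[0,\phi_\Omega]$ and $J>0$ beyond. By convexity, $J$ increases strictly to infinity on $[\phi_\Omega,\infty)$.

Put $t_{\min}=\min\operatorname{supp}\Lambda$. The tail limit and the inequality $\phi_n\ge t_{\min}\phi_n(1)$ give the large deviation upper bound. Strict monotonicity and the law of large numbers give the local lower bound at each $\lambda\ge\phi_\Omega$.

Let $\lambda_{\min}<\lambda<\phi_\Omega$, and fix a cutset with $\phi_n(1)=O(n^{d-1})$ edges. Replace its capacities, one at a time, by independent copies conditioned to be at most $t_{\min}+\varepsilon$. For small $\varepsilon$, with high probability the rescaled maximal flow starts above $\lambda$ and ends below it. Since $\theta_*>0$, with high probability every step changes it by $O(n^{1-d}\log n)$.

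So, for any neighbourhood of $\lambda$, there is a deterministic step at which the rescaled flow lies in that neighbourhood with probability at least $cn^{1-d}$. The law at that step has density at most $e^{Cn^{d-1}}$ with respect to $\mathbb P$. This gives the local lower bound with rate $0$ at $\lambda$, and hence also at $\lambda_{\min}$. ∎

## 6. Proof of Theorem 3

Write $N=n^{d-1}$ and $z=\lambda-\phi_\Omega$, and fix $0<\varepsilon<z/2$. The hypotheses imply $\alpha<1$ and $D_nh(N)=o(N)$.

**Lower bound on the probability.** By (8), there is $K$ such that $\phi_n(t\wedge K)\ge(\phi_\Omega-\varepsilon)N$ with probability tending to $1$. Require also that $t\ge(z+2\varepsilon)N$ along a fixed shortest crossing. For large $n$, we can add a flow $(z+\varepsilon)N$ along this crossing to a maximal flow for $t\wedge K$. The Harris inequality gives
$$\mathbb P(\phi_n\ge\lambda N)\ge\tfrac12\exp\big(-D_nh((z+2\varepsilon)N)\big).\tag{17}$$

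**Upper bound.** Fix $\delta\in(0,1)$ and a large $K$ with $h(K)\ge1$. Since $\alpha<1$, Potter's bound [10, Theorem 1.5.6] lets us assume that
$$h(x)/x\ge(1-\delta)\,h(y)/y\qquad(K\le x\le y).\tag{18}$$

Consider the connected components of the edges of $\Omega_n$ with $t>K$. Let $S$ be the union of those with at least $\sqrt n$ edges, and put $X=\sum_{e\in S}h(t(e))$. At most $C^k$ connected sets of $k$ edges contain a given vertex. Summing over families of disjoint connected sets and using (6), we get, for $K$ and $n$ large,
$$\mathbb Ee^{(1-\delta)X}\le\exp\Big(|\Omega_n|\sum_{k\ge\sqrt n}\big(C\,b_K(1-\delta)\big)^k\Big)\le2.\tag{19}$$

Put $y=(z-2\varepsilon)N$, and suppose that $X<(1-\delta)D_nh(y)$. Then $|S|\le X=o(N)$. Split the crossings of a maximal path flow into three classes.

1. *Crossings contained in $S$.* Their total weight is less than $y$. Indeed, the level sets of the distance from $\Gamma_n^1$ give $D_n$ disjoint cutsets. If the weight were at least $y$, the edges of $S$ in each cutset would have total capacity at least $y$. Their values of $h$ would sum to at least $(1-\delta)h(y)$: by monotonicity if one capacity exceeds $y$, and by (18) otherwise. This contradicts the bound on $X$.

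2. *Crossings with edges both in and outside $S$.* Each uses an edge adjacent to $S$ with capacity at most $K$. Their total weight is at most $4dK|S|=o(N)$.

3. *Crossings with no edge in $S$.* Suppose one uses an edge $e$ with $t(e)>K$. The component of $e$ has fewer than $\sqrt n$ edges, while the crossing has at least $cn$. So the crossing also uses an edge of capacity at most $K$ adjacent to that component. Hence this class sends at most $N_n:=4dK\sqrt n$ through any edge. Its total weight is at most $\phi_n(t\wedge N_n)$.

Thus, for large $n$, the event $\phi_n\ge\lambda N$ implies
$$X\ge(1-\delta)D_nh(y)\qquad\text{or}\qquad\phi_n(t\wedge N_n)\ge(\phi_\Omega+\varepsilon)N.$$
Use (19), Proposition 7 and $a(N_n)\ge1/N_n$. We obtain
$$\mathbb P(\phi_n\ge\lambda N)\le2e^{-(1-\delta)^2D_nh(y)}+e^{-cn^{d-1/2}}.$$
The second term is negligible, because $D_nh(y)=o(n^{d-1})$. Combine this with (17), use $h(sN)\sim s^\alpha h(N)$, and let $\varepsilon,\delta\to0$. ∎
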